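\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}
\theoremstyle{definition}
\newtheorem{Ass}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HV}{H_{\mathrm{Vert}}}
\newcommand{\HD}{H_{\mathrm{Diag}}}
\newcommand{\om}{\omega_{\max}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}
\title[Short proofs for highly correlated Anderson-type models]{Short proofs of the spectral and dynamical contrast for highly correlated Anderson-type models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matos, Mavi and Schenker showed that a random potential which is constant along vertical lines produces ballistic transport on one comb-shaped graph and dynamical localization on another. We give short, self-contained proofs of both theorems and of the accompanying spectral results. In the vertical model, the time-averaged height of the particle is an explicit mixture of geometric distributions. This also shows that its rescaled moments converge. In the diagonal model, localization follows by cutting one edge and applying spectral averaging.
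\end{abstract}
\maketitle

\section{Introduction and main results}

Take infinitely many copies of one sample of the half-line Anderson model and join their endpoints in a chain. Matos, Mavi and Schenker \cite{MMS} found that the resulting dynamics depends on how the copies are aligned. If the endpoints lie on a vertical line, a particle moves ballistically. If they lie on a staircase and the steps are weakly coupled, it is localized.

The purpose of this note is to simplify the proof of this contrast. Each half is reduced, in about a page, to two classical facts: Green's function decay in one dimension and spectral averaging. Both facts are proved in the appendices. No result of \cite{MMS} is used in the proofs.

\subsection{Overview of the models}
Both graphs are unions of rows $\{(n_1,n_2): n_1\ge b(n_2)\}\subset\mathbb Z^2$, with $n_2=0,1,2,\dots$. Neighbouring sites of a row are joined by an edge of weight $1$. The only other edges join the left endpoints of consecutive rows. Fix $\gamma>0$.
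\begin{itemize}
\item In the \emph{vertical} graph, $b\equiv0$ and the edges between rows have weight $\gamma$.
\item In the \emph{diagonal} graph with parameter $\ell\in\{0,1,\dots\}$, $b(n_2)=\lfloor n_2/(\ell+1)\rfloor$. An edge between rows has weight $1$ if it is vertical and weight $\gamma$ otherwise.
\end{itemize}
The operators $\HV$ and $\HD$ are $-A+V_\omega$, where $A$ is the weighted adjacency operator and $V_\omega(\bm n)=\omega(n_1)$. The set of sites with $n_1=k$ is called column $k$.

\begin{Ass}
The $\omega(k)$, $k\ge0$, are independent with a common bounded density $\rho$, which is positive almost everywhere on $[0,\om]$ and zero elsewhere.
\end{Ass}

This is the setting of \cite[\S1.1]{MMS}, where boundedness of $\rho$ is implicit in the constants. We write $h^{(k)}$ for the Anderson model on $\{k,k+1,\dots\}$, with hopping $-1$ and potential $\omega$. Its spectrum is almost surely $I=[-2,2+\om]$; see \cite[Chapter 3]{AW}.

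\subsection{Dynamical contrast}
For $q,T>0$ set
\[
M_T^q(H,X_2)=\frac2T\int_0^\infty e^{-2t/T}\,\E\sum_{\bm n}n_2^q\,|\langle\delta_{\bm n},e^{-itH}\delta_{\bm 0}\rangle|^2\,dt ,
\]
and define $M_T^q(H)$ in the same way with $(n_1+n_2)^q$ in place of $n_2^q$. The first theorem contains \cite[Theorem 1]{MMS}.

\begin{thm}\label{vert}
For every $\gamma>0$ there is $a>0$, depending only on $\gamma$ and $\|\rho\|_\infty$, such that for all $q>0$ the following limit exists, is finite, and satisfies
\[
\lim_{T\to\infty}T^{-q}M_T^q(\HV,X_2)\ \ge\ \tfrac12\,\Gamma(q+1)\,a^q .
\]
In particular $M_T^q(\HV,X_2)\ge C_0T^q$ for all large $T$, with $C_0=\frac14\Gamma(q+1)a^q$.
\end{thm}

The proof has three steps.
\begin{enumerate}
\item The Green's function is a geometric sequence in $n_2$ times a function of $n_1$.
\item By Parseval's identity, the time-averaged law of $n_2$ is therefore a mixture over energies $E$ of geometric laws, with means asymptotic to $Tv(E)$.
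\item Green's function decay along a single row keeps $v(E)$ away from zero.
\end{enumerate}

The second theorem is \cite[Theorem 2]{MMS}, with an explicit threshold.

\begin{thm}\label{diag}
Let $\ell\ge0$ and $\gamma<\gamma_0:=4/\bigl(27(\ell+1)^3\|\rho\|_\infty\bigr)$. There are $C_1<\infty$ and $\nu>0$ such that, for all sites $\bm m,\bm n$,
\[
\E\Bigl(\sup_{t\in\R}|\langle\delta_{\bm n},e^{-it\HD}\delta_{\bm m}\rangle|\Bigr)\le C_1e^{-\nu|m_1-n_1|}.
\]
\end{thm}

\begin{cor}\label{cor}
If $\gamma<\gamma_0$, then $\sup_TM_T^q(\HD)<\infty$ for all $q>0$, and $\HD$ almost surely has pure point spectrum.
\end{cor}

Here there are two steps. Suppose $m_1<n_1$.
\begin{enumerate}
\item An eigenfunction with eigenvalue $E$ satisfies $\psi(\bm n)=\Phi(E)\psi(\bm y)$, where $\bm y$ lies in the column of $\bm m$ and $\Phi$ does not depend on $\omega(m_1)$. The function $\Phi$ is exponentially small outside an exponentially small set of energies.
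\item By spectral averaging in $\omega(m_1)$, that set carries little of the spectral measure of $\delta_{\bm m}$.
\end{enumerate}

\subsection{Spectral contrast and the transition within $\sigma(\HV)$}
The same tools give Theorems 5 and 8 of \cite{MMS}. Let $\mu$ be the spectral measure of $\HV$ for $\delta_{\bm 0}$, and let $|\cdot|$ denote Lebesgue measure.

\begin{thm}\label{spec}
Almost surely, $\delta_{\bm 0}$ is cyclic for $\HV$ and $d\mu=f\,dE$, with $f\le1/(\pi\gamma)$ and $|\{f>0\}|=4\gamma$. In particular the spectrum is simple and purely absolutely continuous.
\end{thm}

Following Avron and Simon \cite{AS}, let $\mathcal H^{\rm tac}$ be the closure of the set of $\psi$ for which $\langle\psi,e^{-itH}\psi\rangle$ decays faster than every power of $t$. Let $\mathcal H^{\rm rac}$ be its orthogonal complement in the absolutely continuous subspace. The spectra of $H$ on these subspaces are the transient and recurrent spectra, $\sigma^{\rm tac}$ and $\sigma^{\rm rac}$.

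\begin{thm}\label{rec}
Almost surely $\sigma^{\rm rac}(\HV)=I$ and
\[
\sigma^{\rm tac}(\HV)\subset[-2-2\gamma,-2]\cup[2+\om,2+\om+2\gamma].
\]
The set $\sigma^{\rm tac}(\HV)$ is empty if $\gamma\le\frac12$ and non-deterministic if $\gamma>\frac12$.
\end{thm}

The last sentence slightly corrects \cite[Theorem 8(a)]{MMS}, where this set is called non-deterministic for every $\gamma>0$.

\subsection{Organization of the paper}
Section \ref{s:facts} states the two classical facts, and Section \ref{s:persp} discusses earlier work. Sections \ref{s:vert} and \ref{s:diag} treat $\HV$ and $\HD$ and can be read independently. The appendices prove the facts of Section \ref{s:facts}.

\section{Two facts from localization theory}\label{s:facts}

For a finite set of sites $\Lambda$, let $G_\Lambda(x,y;E)$ be the Green's function of the restriction to $\Lambda$ of the operator under discussion. A fixed real $E$ is almost surely not an eigenvalue of any such restriction, because the determinant is a nonzero polynomial in $\omega$. We also use the elementary bound
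\begin{equation}\label{apriori}
\E|\omega(k)-c|^{-s}\le\frac{(2\|\rho\|_\infty)^s}{1-s}\qquad(c\in\R,\ 0<s<1).
\end{equation}

\begin{prop}[Decay in one dimension]\label{1d}
There are $C\ge1$ and $\alpha>0$, depending only on $\|\rho\|_\infty$, such that the one-dimensional Anderson model satisfies
\[
\E|G_{[k,L]}(n,k;E)|^{1/3}\le Ce^{-\alpha(n-k)}\qquad(E\in\R,\ k\le n\le L).
\]
\end{prop}

\begin{prop}[Spectral averaging]\label{avg}
Let $H_0$ be bounded and self-adjoint, $P$ an orthogonal projection of finite rank, and $\varphi\in\ran P$ a unit vector. For every Borel set $D\subset\R$,
\[
\int_\R\langle\varphi,1_D(H_0+\lambda P)\varphi\rangle\,d\lambda=|D| .
\]
\end{prop}

We use the standard boundary theory of the Borel transform $F$ of a finite positive measure \cite[Appendix B]{AW}. The limit $F(E+i0)$ exists and is finite almost everywhere. The absolutely continuous part has density $\pi^{-1}\im F(E+i0)$, and the singular part is carried by the set where $\im F(E+i0)=\infty$.

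\section{Perspectives and earlier work}\label{s:persp}

\subsection{On Theorem \ref{vert}}
The closest earlier work is \cite{MMS} itself, and we know of no other proof of its theorems. Its ballistic bound uses a Floquet decomposition, eigenfunction correlator bounds for the fibres, the Strichartz--Last theorem and a refinement of Guarneri's argument. Here these are replaced by the identity \eqref{mixture}.

The ingredients of that identity are familiar. The quadratic equation for the diagonal Green's function and the separated form of generalized eigenfunctions appear in \cite[\S\S4.3, 5.1]{MMS}. Parseval's identity is a standard tool for time averages \cite[\S2]{Da}, and the function $B$ below is that of Simon and Wolff \cite{SW}. What we add is the observation that they determine the whole law of $n_2$.

Since the horizontal moments are bounded \cite[\S5.2]{MMS}, Theorem \ref{vert} also shows that $\lim_TT^{-q}M_T^q(\HV)$ exists, which was asked in \cite[\S4.4]{MMS}. For transport in related partially periodic and comb models, see \cite{BDMY,DJ}.

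\subsection{On Theorem \ref{diag}}
Integrating fractional moments \cite{AM} one column at a time is the idea of \cite[\S6.1]{MMS}, and we keep it. Two other parts of that proof become unnecessary. One is the a priori bound based on the weak $L^1$ estimates of \cite{AENSS}. The other is the analysis of eigenvalue branches under perturbations of growing rank in \cite[\S6.2]{MMS}.

Splitting an eigenfunction sum into good and bad energies is known from multiscale analysis \cite{GK,Ch}. Applying spectral averaging to a set that is independent of the averaged variable goes back to Kotani and to \cite{SW}. The point here is that on this graph a single cut produces such a set. We do not know whether Theorem \ref{diag} holds for all $\gamma$.

\subsection{On the spectral results and the appendices}
The cyclicity argument below follows \cite[\S5.4]{MMS}. The generalized Boole identity and the asymptotics of Hilbert transforms used in \cite{MMS} are both replaced by \eqref{level}, a direct consequence of the rank-one theory in \cite{SW}.

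Proposition \ref{avg} is well known; see \cite{SW,CH,LT}. Proposition \ref{1d} is the kind of input that \cite{MMS} quotes from \cite[Chapter 12]{AW}; see also \cite{FLSSS}. We prove it in order to track the constants. The proof is a variant of the Kunz--Souillard method \cite{KS} and of Simon's quantitative form of it \cite{Si}. It also uses a dilation argument familiar from the theory of concentration functions \cite{Ha}.

\section{Analysis of $\HV$: proofs of Theorems \ref{vert}, \ref{spec} and \ref{rec}}\label{s:vert}

\subsection{The Green's function}
For $\im z>0$ define a vector on $\{0,1,\dots\}$ and a number by
\[
u_z=\delta_0+(h^{(1)}-z)^{-1}\delta_1,\qquad w(z)=\omega(0)-z-u_z(1).
\]
Then $(h^{(0)}-z)u_z=w(z)\delta_0$. Pairing with $u_z$ gives $\im w=-\|u_z\|^2\im z<0$. Hence the equation $\gamma(\zeta+\zeta^{-1})=w(z)$ has exactly one root $\zeta=\zeta(z)$ with $|\zeta|<1$. Taking imaginary parts,
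\begin{equation}\label{flux}
\|u_z\|^2\im z=\gamma\,(|\zeta|^{-2}-1)\im\zeta .
\end{equation}

\begin{lem}\label{green}
$\langle\delta_{\bm n},(\HV-z)^{-1}\delta_{\bm 0}\rangle=\gamma^{-1}\zeta^{\,n_2+1}u_z(n_1)$.
\end{lem}
\begin{proof}
The right side is square summable. Applying $\HV-z$ to it gives $0$ where $n_1\ge1$. At $(0,n_2)$ it gives
\[
\gamma^{-1}w\,\zeta^{n_2+1}-\zeta^{n_2+2}-1_{\{n_2\ge1\}}\zeta^{n_2}=1_{\{n_2=0\}}.\qedhere
\]
\end{proof}

Thus the Borel transform of $\mu$ is $\zeta/\gamma$, which is bounded by $1/\gamma$. So $d\mu=f\,dE$ with $f\le1/(\pi\gamma)$. As $T\to\infty$, the Poisson integrals
\[
f_T(E)=\frac{\im\zeta(E+i/T)}{\pi\gamma}
\]
converge to $f$ almost everywhere and in $L^1$.

By the spectral theorem, $\|u_{E+i\varepsilon}\|^2$ increases as $\varepsilon\downarrow0$ to a limit $B(E)\in[1,\infty]$, which does not depend on $\omega(0)$. Randomness enters Theorem \ref{vert} only through the next bound.

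\begin{lem}\label{B}
For every $E\in\R$, $\ \E B(E)^{1/6}\le C':=1+C/(1-e^{-\alpha})$.
\end{lem}
\begin{proof}
We have $\|u_z\|^2=1+\lim_L\sum_{n=1}^L|G_{[1,L]}(n,1;z)|^2$. By the spectral theorem, each sum increases when $z=E+i\varepsilon$ is replaced by $E$. Hence
\[
B(E)^{1/6}\le1+\liminf_L\sum_{n=1}^L|G_{[1,L]}(n,1;E)|^{1/3}.
\]
Apply Fatou's lemma and Proposition \ref{1d}.
\end{proof}

\subsection{Ballistic transport: proof of Theorem \ref{vert}}
Put $z=E+i/T$ and $r=|\zeta(z)|^2$. Parseval's identity in $t$, Lemma \ref{green} and \eqref{flux} give the time-averaged probability of row $n$:
\begin{equation}\label{mixture}
\begin{split}
\frac2T\int_0^\infty e^{-2t/T}\sum_{n_1}|\langle\delta_{(n_1,n)},e^{-it\HV}\delta_{\bm 0}\rangle|^2dt
&=\frac1{\pi\gamma^2T}\int_\R r^{n+1}\|u_z\|^2\,dE\\
&=\int_\R(1-r)r^n\,f_T(E)\,dE .
\end{split}
\end{equation}
Again by \eqref{flux}, the geometric law $(1-r)r^n$ has mean $r/(1-r)=Tv_T(E)$, where
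\[
v_T(E)=\frac{\pi\gamma^2f_T(E)}{\|u_z\|^2}\le\gamma,\qquad
v_T(E)\to v(E):=\frac{\pi\gamma^2f(E)}{B(E)}\quad\text{a.e.}
\]

This geometric law is that of $\lfloor\tau\xi\rfloor$, where $\xi$ is a standard exponential variable and $\tau=1/\log(1/r)\in[Tv_T,Tv_T+1]$. Its $q$th moment divided by $T^q$ is therefore at most $\Gamma(q+1)(\gamma+1)^q$ for $T\ge1$, and tends to $\Gamma(q+1)v(E)^q$. Since $f_T\to f$ in $L^1$, bounded convergence gives
\begin{equation}\label{limit}
\lim_{T\to\infty}T^{-q}M_T^q(\HV,X_2)=\Gamma(q+1)\,\E\int v^q\,d\mu .
\end{equation}

It remains to find $a$ with $\E\,\mu\{v\le a\}\le\frac12$. The measure $\mu$ has mean $\omega(0)$ and variance $1+\gamma^2$. By Chebyshev's inequality, it gives mass at most $\frac14$ to $\{|E-\omega(0)|>R\}$, where $R=2\sqrt{1+\gamma^2}$. On the set $\{v\le a\}$ we have
\[
\pi\gamma f\le\min(1,aB/\gamma)\le(aB/\gamma)^{1/6}.
\]
As $B$ is independent of $\omega(0)$, Lemma \ref{B} yields
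\[
\E\,\mu\{v\le a\}\le\frac14+\frac{2RC'}{\pi\gamma}\Bigl(\frac a\gamma\Bigr)^{1/6}.
\]
The right side equals $\frac12$ for $a=\gamma\bigl(\pi\gamma/(8RC')\bigr)^6$. \qed

\subsection{The spectral measure: proof of Theorem \ref{spec}}
By Lemma \ref{B} and Fubini's theorem, almost surely $B(E)<\infty$ for almost every $E$. Fix such an $\omega$. Since $|\im w(E+i\varepsilon)|\le\varepsilon B(E)$, the boundary value $w(E):=w(E+i0)$ is real almost everywhere. Let
\[
S=\{E: -2\gamma<w(E)<2\gamma\}.
\]
On $S$ we have $\zeta(E+i0)=e^{ip}$, where $w(E)=2\gamma\cos p$ and $0<p<\pi$. Off $S$, $\zeta(E+i0)$ is real almost everywhere. Hence $f=1_S\sin p/(\pi\gamma)$.

Let $\nu_\lambda$ be the spectral measure of $h^{(0)}-\lambda\langle\delta_0,\cdot\,\rangle\delta_0$ for $\delta_0$. Its Borel transform $1/(w-\lambda)$ has real boundary values almost everywhere. So $\nu_\lambda$ is singular, and is therefore carried by $\{w=\lambda\}$. Proposition \ref{avg} now gives, for Borel sets $D$ and $Y$,
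\begin{equation}\label{level}
|\{E\in D:w(E)\in Y\}|=\int_Y\nu_\lambda(D)\,d\lambda .
\end{equation}
Taking $D=\R$ shows that $w$ preserves Lebesgue measure. In particular $|S|=4\gamma$.

By Lemma \ref{green}, the real spectral measure of the pair $\delta_{(0,n)},\delta_{\bm 0}$ has Borel transform $\zeta^{n+1}/\gamma$. Its density is thus $1_S\sin((n+1)p)/(\pi\gamma)$. The projection of $\delta_{(0,n)}$ onto the cyclic subspace of $\delta_{\bm 0}$ therefore has squared norm
\[
\frac1{\pi\gamma}\int_S\frac{\sin^2((n+1)p)}{\sin p}\,dE=\frac2\pi\int_0^\pi\sin^2((n+1)p)\,dp=1,
\]
where we used that $w=2\gamma\cos p$ preserves Lebesgue measure. So the cyclic subspace contains column $0$. Applying $\HV$ repeatedly, it contains every column. \qed

\subsection{Transient and recurrent spectrum: proof of Theorem \ref{rec}}
We use the following result of Avron and Simon \cite[\S3]{AS}. Suppose $H$ has a cyclic vector with spectral measure $f\,dE$, and let $O$ be the largest open set on which $f>0$ almost everywhere. Then $\mathcal H^{\rm tac}=\ran1_O(H)$ and $\mathcal H^{\rm rac}=\ran1_{\R\setminus O}(H)$.

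Almost surely $I$ is the essential spectrum of $h^{(0)}$, and hence of each rank-one perturbation above. As $\delta_0$ is cyclic for these operators, $\nu_\lambda(D)>0$ for every $\lambda$ and every nonempty open interval $D\subset I$. By \eqref{level}, both $D\cap S$ and $D\setminus S$ have positive measure. Hence $O\cap I=\emptyset$.

Off $I$ the function $w$ is real analytic, so $S\setminus I$ is open and lies in $O$. It follows that $\sigma^{\rm rac}=I$ and $\sigma^{\rm tac}=\overline{S\setminus I}$. The stated inclusion holds because $-2-2\gamma\le\HV\le2+\om+2\gamma$.

For $E<-2$, the value $w(E)$ is nondecreasing in each $\omega(k)$. It is therefore at least its value at $\omega\equiv0$, namely
\[
w_0(E)=\tfrac12\bigl(|E|+\sqrt{E^2-4}\bigr)>1 .
\]
Comparison with $\omega\equiv\om$ likewise gives $w(E)<-1$ for $E>2+\om$. Thus $S\setminus I=\emptyset$ when $\gamma\le\frac12$.

If $\gamma>\frac12$, fix $E<-2$ with $w_0(E)<2\gamma$. Since $w(E)$ is continuous in $\omega$ for the product topology, $w(E)<2\gamma$ with positive probability. The function $w$ decreases from $+\infty$ on $(-\infty,-2)$. So on this event $E_*=\min\sigma^{\rm tac}$ satisfies $E_*<-2$ and $w(E_*)=2\gamma$. Any fixed $E_*$ does so with probability zero, because $\omega(0)$ has a density. Hence $\sigma^{\rm tac}$ is non-deterministic. \qed

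\section{Analysis of $\HD$: proofs of Theorem \ref{diag} and Corollary \ref{cor}}\label{s:diag}

The case $m_1=n_1$ is trivial and $\HD$ is real symmetric, so we may assume $d:=n_1-m_1>0$. Fix $L\ge n_1$, and let $H_L$ be the restriction of $\HD$ to the finite graph formed by columns $0,\dots,L$.

\subsection{Cutting one edge}
For $m_1<k\le n_1$, delete the columns to the left of column $k$, and let $\cT_k$ be the component of $\bm n$ in what remains. Write $b=b(n_2)$. There are two cases.
\begin{itemize}
\item If $k>b$, then $\cT_k$ is the row segment $[k,L]\times\{n_2\}$. Put $c_k=1$.
\item If $k\le b$, then $\cT_k$ consists of the rows that start in columns $k,\dots,L$, cut off at column $L$. Put $c_k=\gamma$.
\end{itemize}
In both cases exactly one edge leaves $\cT_k$. It has weight $c_k$ and joins a site $\bm x_k$ in column $k$ to a site $\bm y_{k-1}$ in column $k-1$. Set
\[
\Phi_k(E)=c_k\,G_{\cT_k}(\bm n,\bm x_k;E).
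\]
This function depends only on the $\omega(j)$ with $j\ge k$.

If $(H_L-E)\psi$ vanishes on $\cT_k$, then $(H_{\cT_k}-E)(\psi|_{\cT_k})=c_k\psi(\bm y_{k-1})\delta_{\bm x_k}$. Hence
\begin{equation}\label{cut}
\psi(\bm n)=\Phi_k(E)\,\psi(\bm y_{k-1})\qquad\text{if }E\notin\sigma(H_{\cT_k}).
\end{equation}
Put $\bm y_{n_1}=\bm n$ and $\Phi_{n_1+1}=1$. Applying \eqref{cut} at level $k+1$ to $\psi=G_{\cT_k}(\cdot,\bm x_k;E)$ gives
\begin{equation}\label{step}
\Phi_k(E)=c_k\,G_{\cT_k}(\bm y_k,\bm x_k;E)\,\Phi_{k+1}(E).
\end{equation}

The condition $\gamma<\gamma_0$ says that $\kappa:=\frac32(\ell+1)(2\gamma\|\rho\|_\infty)^{1/3}<1$. Let $\eta=\min(\alpha,-\log\kappa)$.

\begin{lem}\label{decay}
For $E\in\R$ and $m_1<k\le n_1+1$, $\ \E|\Phi_k(E)|^{1/3}\le Ce^{\alpha}e^{-\eta(n_1+1-k)}$.
\end{lem}
\begin{proof}
This is trivial for $k=n_1+1$ and follows from Proposition \ref{1d} for $b<k\le n_1$.

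If $k\le b$, then $\cT_k$ meets column $k$ in $\ell+1$ sites, among them $\bm x_k$ and $\bm y_k$. By the Schur complement formula, the block of $(H_{\cT_k}-E)^{-1}$ on these sites is $(\omega(k)-W)^{-1}$. Here $W$ is a real symmetric matrix that does not depend on $\omega(k)$. If $\lambda_0,\dots,\lambda_\ell$ are its eigenvalues, then
\[
|G_{\cT_k}(\bm y_k,\bm x_k;E)|^{1/3}\le\sum_{j=0}^{\ell}|\omega(k)-\lambda_j|^{-1/3}.
\]
Integrating \eqref{step} over $\omega(k)$ with \eqref{apriori} gives $\E|\Phi_k|^{1/3}\le\kappa\,\E|\Phi_{k+1}|^{1/3}$. The lemma follows by downward induction on $k$.
\end{proof}

\begin{Rem}
The threshold can be made independent of $\ell$. The matrix element above has the form $\sum_jp_j/(\omega(k)-\lambda_j)$ with real $p_j$ and $\sum_j|p_j|\le1$. Apply Boole's identity \cite{Bo} separately to the terms with $p_j>0$ and with $p_j<0$. It shows that the modulus exceeds $t$ on a set of measure at most $4/t$. One may then take $\kappa=\frac32(4\gamma\|\rho\|_\infty)^{1/3}$.
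\end{Rem}

\subsection{Dynamical localization: proof of Theorem \ref{diag}}
Write $\cT$, $\Phi$, $\bm y$ for $\cT_{m_1+1}$, $\Phi_{m_1+1}$, $\bm y_{m_1}$. The interval $J=\{|E|\le\om+3+2\gamma\}$ contains $\sigma(H_L)$. Let $\theta=e^{-3\eta d/7}$, and define the set of bad energies
\[
D=\sigma(H_{\cT})\cup\{E\in J\setminus\sigma(H_\cT):|\Phi(E)|>\theta\}.
\]
It does not depend on $\omega(m_1)$. By Markov's inequality and Lemma \ref{decay},
\[
\E|D|\le|J|\,\theta^{-1/3}Ce^\alpha e^{-\eta d}=Ce^\alpha|J|\,\theta^2 .
\]

Let $(\psi_j)$ be an orthonormal eigenbasis of $H_L$, with eigenvalues $E_j$. By \eqref{cut} and the Cauchy--Schwarz inequality,
\begin{align*}
\sup_t|\langle\delta_{\bm n},e^{-itH_L}\delta_{\bm m}\rangle|
&\le\theta\sum_{E_j\notin D}|\psi_j(\bm y)\psi_j(\bm m)|+\sum_{E_j\in D}|\psi_j(\bm n)\psi_j(\bm m)|\\
&\le\theta+\langle\delta_{\bm m},1_D(H_L)\delta_{\bm m}\rangle^{1/2}.
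\end{align*}
In $H_L$, the variable $\omega(m_1)$ multiplies the projection onto column $m_1$, whose range contains $\delta_{\bm m}$. Integrating over $\omega(m_1)$ first, Proposition \ref{avg} gives
\[
\E\langle\delta_{\bm m},1_D(H_L)\delta_{\bm m}\rangle\le\|\rho\|_\infty\,\E|D| .
\]
Therefore
\[
\E\sup_t|\langle\delta_{\bm n},e^{-itH_L}\delta_{\bm m}\rangle|\le\Bigl(1+\sqrt{Ce^\alpha|J|\,\|\rho\|_\infty}\Bigr)e^{-3\eta d/7}.
\]
As $L\to\infty$, $e^{-itH_L}\to e^{-it\HD}$ strongly for each $t$. Fatou's lemma completes the proof. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Column $n_1$ consists of the sites with $0\le n_2<(\ell+1)(n_1+1)$. So Theorem \ref{diag} gives, for every $\bm m$ and $q$,
\[
\E\sum_{\bm n}(1+n_1+n_2)^q\sup_t|\langle\delta_{\bm n},e^{-it\HD}\delta_{\bm m}\rangle|^2<\infty .
\]
This bounds the moments. It also shows that almost surely every orbit $\{e^{-it\HD}\delta_{\bm m}\}_{t\in\R}$ is precompact. By the RAGE theorem \cite[Theorem 2.6]{AW}, a vector with precompact orbit lies in the pure point subspace.
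\end{proof}

\appendix
\section{Decay in one dimension: proof of Proposition \ref{1d}}

We may take $k=1$. Let $g_j=G_{[j,L]}(j,j;E)$ and $g_{L+1}=0$. Then
\[
g_j=(\omega(j)-E-g_{j+1})^{-1},\qquad G_{[1,L]}(n,1;E)=g_1\cdots g_n .
\]
On $L^2(\R)$ define a unitary operator $U$ and a contraction $K$ by
\[
U\varphi(x)=|x|^{-1}\varphi(1/x),\qquad K\varphi(x)=\int\rho(\lambda)\,\varphi(\lambda-E-x)\,d\lambda .
\]
For $\varphi\ge0$, the average of $|g_j|\varphi(g_j)$ over $\omega(j)$ is $(KU\varphi)(g_{j+1})$. Take $\varphi(x)=\min(1,1/|x|)$, which has norm $2$, and integrate over $\omega(1),\dots,\omega(n)$ in turn. Since $\sup|K\psi|\le\|\rho\|_2\|\psi\|_2$,
\[
\E\bigl(\varphi(g_1)|g_1\cdots g_n|\bigr)\le\sup(KU)^n\varphi\le2\|\rho\|_\infty^{1/2}\,\|KUK\|^{\lfloor(n-1)/2\rfloor}.
\]
By H\"older's inequality,
\[
\E|g_1\cdots g_n|^{1/3}\le\bigl(\E\max(1,|g_1|)^{1/2}\bigr)^{2/3}\,\bigl(\E\,\varphi(g_1)|g_1\cdots g_n|\bigr)^{1/3},
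\]
and the first factor is controlled by \eqref{apriori}. It remains to bound $\|KUK\|$ away from $1$ in terms of $\|\rho\|_\infty$.

Let $\hat\rho(\xi)=\E e^{-i\xi\omega(0)}$ and $N=\lceil64\|\rho\|_\infty\rceil$, and put
\[
\beta=\bigl(1-\tfrac1{2N^2}\bigr)^{1/2},\qquad\Xi=\{\xi:|\hat\rho(\xi)|>\beta\}.
\]
We have $1-|\hat\rho(\xi)|^2=2\,\E\sin^2\bigl(\xi(\omega(0)-\omega(1))/2\bigr)$ and $|\sin Nx|\le N|\sin x|$. Hence $|\hat\rho|^2>\frac12$ on the dilated set $N\Xi$. Plancherel's theorem gives $N|\Xi|/2\le2\pi\|\rho\|_\infty$, so $|\Xi|\le\pi/16$.

Let $\Pi$ be the projection onto frequencies in $\Xi$, and let $\chi$ be multiplication by $1_{[-1,1]}$. The Hilbert--Schmidt norm of $\chi\Pi$ is $(|\Xi|/\pi)^{1/2}\le\frac14$. Inversion exchanges $[-1,1]$ with its complement, so $U=\chi U+U\chi$. Therefore $\|\Pi U\Pi\|\le\frac12$.

Finally, $\widehat{K\psi}(\xi)=e^{i\xi E}\hat\rho(\xi)\hat\psi(-\xi)$. The Fourier multiplier of $Q=\beta+(1-\beta)\Pi$ is even and dominates $|\hat\rho|$. So $K=QK'=K'Q$ with $\|K'\|\le1$, and
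\[
\|KUK\|\le\|QUQ\|\le\beta^2+2\beta(1-\beta)+\tfrac12(1-\beta)^2=1-\tfrac12(1-\beta)^2 .
\]
This proves the proposition. \qed

\section{Spectral averaging: proof of Proposition \ref{avg}}

Fix $z$ with $\im z>0$. The matrix $Z=P(H_0-z)^{-1}P$ on $\ran P$ has positive definite imaginary part. So it is invertible and $\im Z^{-1}<0$. The resolvent identity gives
\[
m(\lambda):=\langle\varphi,(H_0+\lambda P-z)^{-1}\varphi\rangle=\langle\varphi,(\lambda+Z^{-1})^{-1}\varphi\rangle .
\]
This rational function has no poles in $\im\lambda\le0$, and it equals $\lambda^{-1}+O(\lambda^{-2})$ at infinity. Deforming the contour to a large lower semicircle yields $\int_\R\im m(\lambda)\,d\lambda=\pi$. Thus the measure
\[
D\mapsto\int_\R\langle\varphi,1_D(H_0+\lambda P)\varphi\rangle\,d\lambda
\]
has Poisson integral identically equal to $1$. It is therefore Lebesgue measure. \qed

\begin{thebibliography}{99}

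\bibitem{AENSS} M. Aizenman, A. Elgart, S. Naboko, J. Schenker and G. Stolz, ``Moment analysis for localization in random Schr\"odinger operators'', \textit{Invent. Math.} \textbf{163} (2006), 343--413.

\bibitem{AM} M. Aizenman and S. Molchanov, ``Localization at large disorder and at extreme energies: an elementary derivation'', \textit{Commun. Math. Phys.} \textbf{157} (1993), 245--278.

\bibitem{AW} M. Aizenman and S. Warzel, \textit{Random Operators: Disorder Effects on Quantum Spectra and Dynamics}, Graduate Studies in Math. \textbf{168}, Amer. Math. Soc., 2015.

\bibitem{AS} J. Avron and B. Simon, ``Transient and recurrent spectrum'', \textit{J. Funct. Anal.} \textbf{43} (1981), 1--31.

\bibitem{BDMY} A. Black, D. Damanik, T. Malinovitch and G. Young, ``Directional ballistic transport for partially periodic Schr\"odinger operators on $\mathbb Z^2$'', arXiv:2311.08612.

\bibitem{Bo} G. Boole, ``On the comparison of transcendents, with certain applications to the theory of definite integrals'', \textit{Philos. Trans. Roy. Soc. London} \textbf{147} (1857), 745--803.

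\bibitem{Ch} V. Chulaevsky, ``From fixed-energy MSA to dynamical localization: a continuing quest for elementary proofs'', arXiv:1205.5763.

\bibitem{CH} J.-M. Combes and P. D. Hislop, ``Localization for some continuous, random Hamiltonians in $d$-dimensions'', \textit{J. Funct. Anal.} \textbf{124} (1994), 149--180.

\bibitem{Da} D. Damanik, ``Schr\"odinger operators with dynamically defined potentials: a survey'', arXiv:1410.2445.

\bibitem{DJ} F. David and T. Jonsson, ``Quantum walk on a random comb'', arXiv:2604.00908.

\bibitem{FLSSS} R. Froese, D. Lee, C. Sadel, W. Spitzer and G. Stolz, ``Localization for transversally periodic random potentials on binary trees'', arXiv:1408.3961.

\bibitem{GK} F. Germinet and A. Klein, ``Bootstrap multiscale analysis and localization in random media'', \textit{Commun. Math. Phys.} \textbf{222} (2001), 415--448.

\bibitem{Ha} G. Hal\'asz, ``Estimates for the concentration function of combinatorial number theory and probability'', \textit{Period. Math. Hungar.} \textbf{8} (1977), 197--211.

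\bibitem{KS} H. Kunz and B. Souillard, ``Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires'', \textit{Commun. Math. Phys.} \textbf{78} (1980), 201--246.

\bibitem{LT} C. Liaw and S. Treil, ``Matrix measures and finite rank perturbations of self-adjoint operators'', arXiv:1806.08856.

\bibitem{MMS} R. Matos, R. Mavi and J. Schenker, ``Spectral and dynamical contrast on highly correlated Anderson-type models'', arXiv:2011.00684.

\bibitem{Si} B. Simon, ``Some Jacobi matrices with decaying potential and dense point spectrum'', \textit{Commun. Math. Phys.} \textbf{87} (1982), 253--258.

\bibitem{SW} B. Simon and T. Wolff, ``Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians'', \textit{Comm. Pure Appl. Math.} \textbf{39} (1986), 75--90.

\end{thebibliography}
\end{document}
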